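\documentclass[letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\operatorname{ad}}

\title{A Short Proof of Maximal Characteristic Subgroup Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanany and Lubotzky proved that the number of characteristic subgroups of index at most $n$ in a finitely generated non-abelian free group, and more generally in any finitely generated large group, has growth type $n^{\log n}$. We give a short proof of their lower bound, which needs neither dimension formulas nor representation theory and produces fully invariant subgroups. By a separate argument we show that the lower bound for characteristic subgroups holds for all sufficiently large $n$.
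\end{abstract}

\maketitle

\section{Introduction}
For a finitely generated group $\Gamma$, write $s_n^{\lhd}(\Gamma)$ and $s_n^{\mathrm{ch}}(\Gamma)$ for the numbers of normal and of characteristic subgroups of index at most $n$. Logarithms are to base $2$. As in \cite{LS}, a sequence $s_n$ has \emph{growth type} $n^{\log n}$ if, for some $a,b>0$, we have $s_n\le n^{a\log n}$ for all $n$ and $s_n\ge n^{b\log n}$ for infinitely many $n$.

Lubotzky \cite{Lub} proved that for every finitely generated $\Gamma$ there is a constant $a$ with
\begin{equation}\label{upper}
s_n^{\lhd}(\Gamma)\le n^{a\log n}\qquad\text{for all } n,
\end{equation}
and Mann \cite{Mann} showed that non-abelian free groups attain this growth type. Rivin asked in 2011 what happens for characteristic subgroups of the free group $F_r$ (see \cite{HL} for the history). Barnea and Schlage-Puchta \cite{BS} obtained type $n^{\log n}$ for certain virtually free groups with finite outer automorphism group. Hanany and Lubotzky \cite{HL} then answered Rivin's question.

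\begin{theorem}[\cite{HL}]\label{free}
If $r\ge2$, then $s_n^{\mathrm{ch}}(F_r)$ has growth type $n^{\log n}$.
\end{theorem}

A group is \emph{large} if one of its finite index subgroups maps onto a non-abelian free group. Theorem \ref{free} is a special case of the following.

\begin{theorem}[\cite{HL}]\label{large}
If $\Gamma$ is finitely generated and large, then $s_n^{\mathrm{ch}}(\Gamma)$ has growth type $n^{\log n}$.
\end{theorem}

Sections \ref{tools} and \ref{proofs} contain a complete proof. As in \cite{HL}, the upper bound is \eqref{upper}. For the lower bound we quote only the Nielsen--Schreier theorem and its rank formula.

We keep the plan of \cite{HL}, which is to find many invariant subspaces in one big factor of a central series. A similar choice of factor occurs in \cite[Lemma 8]{BS}. The three results that \cite{HL} imports to carry out this plan all turn out to be unnecessary.
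\begin{enumerate}
\item The Zassenhaus filtration, with its power congruence from the Hall--Petresco formula, gives way to the lower $2$-central series and one commutator identity.
\item The lemmas of Gerdau and of M\"uller and Schlage-Puchta on modular representations \cite[Lemmas 9, 10]{BS} give way to a count of tuples of vectors.
\item The exact formula for the dimensions of the Zassenhaus factors of $F_r$, and the estimates drawn from it, give way to one group of $2\times2$ matrices.
\end{enumerate}
The subgroups we obtain are \emph{fully invariant}, that is, mapped into themselves by all endomorphisms.

Growth type requires the lower bound only for infinitely many $n$. In fact more is true.

\begin{proposition}\label{every}
If $\Gamma$ is finitely generated and large, there is $b>0$ such that $s_n^{\mathrm{ch}}(\Gamma)\ge n^{b\log n}$ for all sufficiently large $n$.
\end{proposition}

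Such a bound is asserted in \cite[Remark 3.1]{HL}, and for free groups it follows from the estimates in that paper. For general large groups the argument there appears to have a gap: it takes the index of the $j$-th Zassenhaus subgroup to be $e^{\Theta(j)}$, whereas this index is doubly exponential in $j$. We give a different argument in Section \ref{all}. It is not needed for the two theorems.

\section{The lower $2$-central series}\label{tools}
Let $\Delta$ be a finitely generated group. We write $[g,y]=g^{-1}y^{-1}gy$, and $H^2$ for the subgroup generated by the squares in $H$.

\begin{definition}
Set $P_1=\Delta$ and $P_{j+1}=P_j^2[P_j,\Delta]$. Put $V_j=P_j/P_{j+1}$.
\end{definition}

Each $P_j$ is fully invariant, and each $V_j$ is a vector space over $\F_2$. The space $V_1$ is finite; let $m$ be the number of linear maps $V_1\to V_1$. Our first lemma is classical, compare \cite[Chapter VIII, Theorem 1.7]{HB}. It plays the part of \cite[Lemma 2.2]{HL}.

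\begin{lemma}\label{action}
Each $V_j$ is finite, and the endomorphisms of $\Delta$ induce at most $m$ distinct linear maps on it.
\end{lemma}
\begin{proof}
Let $g\in P_j$ and $y\in\Delta$. Modulo $P_{j+2}$, the elements of $P_{j+1}$ are central and have trivial square. So the classes of $g^2$ and $[g,y]$ in $V_{j+1}$ do not change when $g$ is multiplied by an element of $P_{j+1}$. Moreover, the identity $[g,yz]=[g,z]\,z^{-1}[g,y]z$ shows that $y\mapsto[g,y]$ is a homomorphism $\Delta\to V_{j+1}$, which must kill $P_2$. Thus squares and commutators define maps
\begin{equation}\label{maps}
V_j\to V_{j+1},\qquad V_j\times V_1\to V_{j+1}.
\end{equation}
They commute with endomorphisms, and their images together span $V_{j+1}$. By induction, $V_j$ is finite, and the action of an endomorphism on $V_j$ is determined by its action on $V_1$.
\end{proof}

The second lemma starts from the bound on the dimension of a cyclic module, also used in \cite{BS}, and needs nothing else.

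\begin{lemma}\label{count}
Let $V$ be a finite vector space over $\F_2$, and $S$ a monoid of at most $m$ linear maps $V\to V$. If $k\ge0$ is an integer and $\dim V\ge 2mk$, then $V$ has at least $2^{mk^2}$ $S$-invariant subspaces of dimension at most $mk$.
\end{lemma}
\begin{proof}
There are at least $2^{2mk^2}$ tuples $(v_1,\dots,v_k)$ of vectors in $V$. Each lies in an invariant subspace of dimension at most $mk$, namely the span of the vectors $sv_i$ with $s\in S$. One such subspace contains at most $2^{mk^2}$ tuples.
\end{proof}

The third lemma uses matrices in the style of the Magnus embeddings \cite{Mag35,Mag39}.

\begin{lemma}\label{growth}
If $\Delta$ maps onto $F_3$, then $\log[\Delta:P_{j+1}]\ge 2^j-1$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Let $B$ be the $\F_2$-algebra in non-commuting variables $Y,Z$ in which all words of length $j$ are set to zero. Then $\dim B=2^j-1$, and the ideal $J=(Y,Z)$ satisfies $J^j=0$. The group $\Delta$ maps onto
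\[
G=\left\langle
\begin{pmatrix}1&1\\0&1\end{pmatrix},\
\begin{pmatrix}1+Y&0\\0&1\end{pmatrix},\
\begin{pmatrix}1+Z&0\\0&1\end{pmatrix}
\right\rangle\le \mathrm{GL}_2(B).
\]
The elements $x\in B$ with $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in G$ form an additive group containing $1$. Conjugation by the diagonal generators shows that it is closed under left multiplication by $1+Y$ and $1+Z$, hence by $Y$ and $Z$. So it is all of $B$, and $\log|G|\ge 2^j-1$.

It remains to see that $P_{j+1}$ maps trivially to $G$. Let $N_i=\left(\begin{smallmatrix}J^i&J^{i-1}\\0&0\end{smallmatrix}\right)$, where $J^0=B$. Then $N_iN_{i'}\subseteq N_{i+i'}$ and $N_{j+1}=0$, so each $1+N_i$ is a group, and $G\le 1+N_1$. For $u\in N_i$ and $v\in N_1$, both
\begin{equation}\label{ring}
(1+u)^2=1+u^2\quad\text{and}\quad[1+u,1+v]=1+(1+u)^{-1}(1+v)^{-1}(uv-vu)
\end{equation}
lie in $1+N_{i+1}$. By induction $P_i$ maps into $1+N_i$, and we take $i=j+1$.
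\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorems \ref{free} and \ref{large}]
By \eqref{upper}, only the lower bound is needed. Let $\Gamma_0\le\Gamma$ be a finite index subgroup mapping onto a non-abelian free group. Shrinking $\Gamma_0$, we may assume that the free group has rank at least $3$. Let $\Delta$ be the intersection of the finitely many subgroups of $\Gamma$ of index at most $[\Gamma:\Gamma_0]$. It has finite index, and it is fully invariant because taking preimages does not increase index. Its image in the free group has finite index, so $\Delta$ maps onto $F_3$.

Put $\ell_j=\log[\Delta:P_{j+1}]$. Since $\ell_j\ge2^j-1$ by Lemma \ref{growth}, we have $\ell_j\ge\frac32\ell_{j-1}$ for infinitely many $j$. For such $j$,
\[
\dim V_j=\ell_j-\ell_{j-1}\ge\ell_j/3 .
\]
Let $k=\lfloor\ell_j/(6m)\rfloor$. By Lemmas \ref{action} and \ref{count}, at least $2^{mk^2}$ subspaces of $V_j$ are invariant under all endomorphisms of $\Delta$. Their preimages in $P_j$ are fully invariant in $\Delta$, hence in $\Gamma$, and their index in $\Gamma$ is at most $n=[\Gamma:\Delta]\,2^{\ell_j}$. As $j\to\infty$ we have $k\sim(\log n)/(6m)$. Therefore
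\[
s_n^{\mathrm{ch}}(\Gamma)\ge 2^{mk^2}\ge n^{(\log n)/(37m)}
\]
for infinitely many $n$.
\end{proof}

\section{The lower bound for all large $n$}\label{all}
To prove Proposition \ref{every} we replace $(P_j)$ by a series in which every factor is big. In this section $\Delta$ is finitely generated and maps onto $F_5$.

Call a chain of subgroups $\Delta=K_1\ge K_2\ge\cdots$ \emph{$2$-central} if $K_j^2[K_j,\Delta]\le K_{j+1}$ for all $j$. Then $K_j\ge P_j$, so the factors $W_j=K_j/K_{j+1}$ are finite vector spaces over $\F_2$. The argument for \eqref{maps} applies unchanged, and gives maps $W_j\to W_{j+1}$ and $W_j\times V_1\to W_{j+1}$. In particular, each $y\in\Delta$ defines a map $\ad_y\colon W_j\to W_{j+1}$, $g\mapsto[g,y]$, depending only on $yP_2$. It is linear, since $[gh,y]=h^{-1}[g,y]h\,[h,y]$. For a subspace $U\le W_j$, put $U^+=\sum_{y}\ad_y(U)$.

\begin{definition}
A $2$-central series, or its sequence of factors, is \emph{doubling} if $\dim U^+\ge2\dim U$ for every $j$ and every subspace $U\le W_j$.
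\end{definition}

An expansion estimate like the next one, for free Lie algebras, appears in \cite[Section 3]{HM}.

\begin{lemma}\label{exists}
The group $\Delta$ has a doubling series with $K_2\ne\Delta$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by the variables in the ring $\F_2\langle\langle X_1,\dots,X_5\rangle\rangle$ of non-commutative power series. There are a homomorphism $\mu\colon\Delta\to1+I$ and elements $y_i\in\Delta$ with $\mu(y_i)=1+X_i$. Put $K_j=\mu^{-1}(1+I^j)$, so that $y_1\notin K_2$. By the identities \eqref{ring}, this series is $2$-central. Taking the degree $j$ part of $\mu(g)$ embeds $W_j$ in the space of homogeneous polynomials of degree $j$, and $\ad_{y_i}$ becomes $f\mapsto fX_i-X_if$.

Order the words of each length lexicographically. The non-zero elements of a subspace $U\le W_j$ have exactly $\dim U$ different leading words. Let $w$ be the leading word of $f\in U$, and let $X_i$ be one of the four letters with which $w$ does not begin. Then $wX_i\ne X_iw$, so the larger of these is the leading word of $fX_i-X_if\in U^+$. There are $4\dim U$ such pairs $(w,i)$. A given word arises from at most two of them, by removing its first or its last letter. Hence $\dim U^+\ge2\dim U$.
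\end{proof}

\begin{lemma}\label{finest}
The termwise intersection $(K_j)$ of all doubling series of $\Delta$ is a doubling series of characteristic subgroups. An automorphism of $\Delta$ that is trivial on $V_1$ is trivial on every $K_j/K_{j+1}$.
\end{lemma}
\begin{proof}
We use the following observation twice. Suppose that each factor of a $2$-central series has a linear map $f$ to $W_j$, and that $\ker f$ embeds in $W'_j$, where $(W_j)$ and $(W'_j)$ are doubling and all these maps commute with every $\ad_y$. Then the series is doubling, because
\[
\dim U^+=\dim f(U^+)+\dim(U^+\cap\ker f)\ge\dim f(U)^++\dim(U\cap\ker f)^+\ge2\dim U .
\]

First let $(A_j)$ and $(A'_j)$ be doubling series. The natural map from the $j$-th factor of $(A_j\cap A'_j)$ to $A_j/A_{j+1}$ has a kernel that embeds in $A'_j/A'_{j+1}$. So finite intersections of doubling series are doubling. For each $j$, the terms $K_j,K_{j+1},K_{j+2}$ contain the finite index subgroup $P_{j+2}$, and so are attained by a finite intersection. Hence $(K_j)$ is doubling. Its terms are characteristic, since automorphisms permute the doubling series.

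Now put $W_j=K_j/K_{j+1}$, and let $\alpha$ be an automorphism that is trivial on $V_1$. Then $\alpha$ commutes with every $\ad_y$. Define $K_{j+1}\le L_j\le K_j$ by letting $L_j/K_{j+1}$ be the fixed space of $\alpha$ in $W_j$. We have $L_1=\Delta$. If $g\in L_j$ and $y\in\Delta$, then $\alpha$ fixes the classes of $g^2$ and $[g,y]$ in $W_{j+1}$, so $(L_j)$ is $2$-central. The natural map $L_j/L_{j+1}\to W_j$ has kernel $K_{j+1}/L_{j+1}$, and $\alpha-1$ embeds this kernel in $W_{j+1}$. By the observation, with $W'_j=W_{j+1}$, the series $(L_j)$ is doubling. The definition of $(K_j)$ now forces $L_j=K_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{every}]
Choose $\Delta\le\Gamma$ as in Section \ref{proofs}, with rank $5$ in place of $3$. Take the series of Lemma \ref{finest}, and put $d_j=\dim W_j$ and $\ell_j=d_1+\dots+d_j$, with $\ell_0=0$. We have $d_1\ge1$ by Lemma \ref{exists}, and $d_{j+1}\ge2d_j$. So $\ell_j\to\infty$ and $\ell_j\le2d_j$.

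Given a large $n$, let $t=\log(n/[\Gamma:\Delta])$ and $k=\lfloor t/(8m)\rfloor$. Choose $j$ with $\ell_{j-1}\le t/2<\ell_j$. Then $d_j>t/4\ge2mk$. By Lemma \ref{finest}, $\mathrm{Aut}(\Delta)$ induces at most $m$ maps on $W_j$. Apply Lemma \ref{count} to the dual of $W_j$ and take annihilators. This gives at least $2^{mk^2}$ invariant subspaces of $W_j$ of codimension at most $mk\le t/8$. Their preimages in $K_j$ are characteristic in $\Delta$, hence in $\Gamma$, and have index at most $[\Gamma:\Delta]\,2^{t/2+t/8}\le n$ in $\Gamma$. Since $k\sim(\log n)/(8m)$, the proposition follows.
\end{proof}

\section{Remarks}
\subsection{Other groups}
In Section \ref{proofs}, largeness serves only to make $\ell_j$ grow exponentially. The same proof works for any finitely generated group having a fully invariant finite index subgroup $\Delta$ with $\limsup_j\ell_j^{1/j}>1$. One replaces $3/2$ by a number strictly between $1$ and this limit.

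\subsection{Verbal subgroups}
Theorem \ref{large} remains true if only verbal subgroups are counted. Write $\Gamma$ as a quotient of a free group $E$ of finite rank. Let $E_0$ be the intersection of the subgroups of $E$ of index at most $[\Gamma:\Gamma_0]$, and take for $\Delta$ its image in $\Gamma$. Then $\Delta$ has finite index in $\Gamma_0$, so it maps onto $F_3$. Let $m$ be the constant of Lemma \ref{action} for $E_0$. Since $V_j(E_0)$ maps onto $V_j(\Delta)$, every $k$-tuple in $V_j(\Delta)$ lies in the image of an $\mathrm{End}(E_0)$-invariant subspace of dimension at most $mk$. With $j$ and $k$ as in Section \ref{proofs}, the count in Lemma \ref{count} gives at least $2^{mk^2}$ such images. The corresponding subgroups of $\Gamma$ are images of fully invariant subgroups of $E$, and are therefore verbal.

\begin{thebibliography}{Mag39}
\bibitem[BS20]{BS} Y. Barnea and J.-C. Schlage-Puchta, \emph{Large normal subgroup growth and large characteristic subgroup growth}, J. Group Theory 23 (2020); arXiv:1703.07866.
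\bibitem[HL25]{HL} L. Hanany and A. Lubotzky, \emph{Characteristic subgroup growth}, arXiv:2510.04150.
\bibitem[HM07]{HM} G. T. Helleloid and U. Martin, \emph{The automorphism group of a finite $p$-group is almost always a $p$-group}, J. Algebra 312 (2007); arXiv:math/0602039.
\bibitem[HB82]{HB} B. Huppert and N. Blackburn, \emph{Finite Groups II}, Springer, 1982.
\bibitem[Lub01]{Lub} A. Lubotzky, \emph{Enumerating boundedly generated finite groups}, J. Algebra 238 (2001), 194--199.
\bibitem[LS03]{LS} A. Lubotzky and D. Segal, \emph{Subgroup Growth}, Progress in Mathematics 212, Birkh\"auser, 2003.
\bibitem[Mag35]{Mag35} W. Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring}, Math. Ann. 111 (1935), 259--280.
\bibitem[Mag39]{Mag39} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), 764--768.
\bibitem[Man98]{Mann} A. Mann, \emph{Enumerating finite groups and their defining relations}, J. Group Theory 1 (1998), 59--64.
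\end{thebibliography}

\end{document}
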